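\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Periodic rational recurrences]{Periodic rational recurrences of arbitrary order and their Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider recurrences of order $k$ whose right-hand side is a quotient of two affine functions with non-negative coefficients. Five classical examples, among them the cycles of Lyness and Todd, have only periodic positive solutions. We prove that, up to a scaling of the variable and a dilation of the index, there is no other example in any order. This answers a question of Cima, Gasull and Ma\~nosas, who settled the orders $k\leq5$ and $k=7,9,11$. We also classify the periodic recurrences $x_{n+k}x_n=P(x_{n+1},\ldots,x_{n+k-1})$, where $P$ is any polynomial that is positive on the open orthant. As in the study of the group of an orthant walk, we start from the Jacobian at a positive fixed point. We then obtain two more obstructions, one from fixed points at infinity and one from a cubic resonance, and show by Fourier analysis that they conflict as soon as the numerator involves three variables.
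\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Periodic recurrences in an orthant}
Let $k\geq1$, and let $f$ be a rational function which is finite and positive on the orthant $\cO=(0,\infty)^k$. The recurrence $x_{n+k}=f(x_n,\ldots,x_{n+k-1})$ amounts to iterating the map
\begin{equation*}
 F:\cO\to\cO,\qquad F(x_0,\ldots,x_{k-1})=\bigl(x_1,\ldots,x_{k-1},f(x_0,\ldots,x_{k-1})\bigr).
\end{equation*}
We call the recurrence \emph{periodic} if $F^p=\Id$ for some $p\geq1$. The best known examples are the $5$-cycle of Lyness and the $8$-cycle of Todd \cite{Ly,GrLa}:
\begin{equation*}
 x_{n+2}=\frac{1+x_{n+1}}{x_n},\qquad x_{n+3}=\frac{1+x_{n+1}+x_{n+2}}{x_n}.
\end{equation*}
Both are \emph{linear-fractional recurrences with non-negative coefficients}, that is, of the form
\begin{equation}\label{eq:lf}
 x_{n+k}=\frac{A+A_0x_n+\cdots+A_{k-1}x_{n+k-1}}{B+B_0x_n+\cdots+B_{k-1}x_{n+k-1}},\qquad A,A_j,B,B_j\geq0,
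\end{equation}
with non-zero numerator and denominator. Periodicity is preserved if one rescales the variable, or interlaces $\ell$ copies of a recurrence. The classical examples thus give five families, with parameters $c>0$ and $\ell\in\{1,2,\ldots\}$:
\begin{equation}\label{eq:list}
\begin{array}{lll}
 \text{(a)} & x_{n+\ell}=x_n & \text{(period $\ell$),}\\
 \text{(b)} & x_{n+\ell}\,x_n=c^2 & \text{(period $2\ell$),}\\
 \text{(c)} & x_{n+2\ell}\,x_n=c\,x_{n+\ell} & \text{(period $6\ell$),}\\
 \text{(d)} & x_{n+2\ell}\,x_n=c^2+c\,x_{n+\ell} & \text{(period $5\ell$),}\\
 \text{(e)} & x_{n+3\ell}\,x_n=c^2+c\,x_{n+\ell}+c\,x_{n+2\ell} & \text{(period $8\ell$).}
\end{array}
\end{equation}
The question is whether this list contains every periodic recurrence \eqref{eq:lf}.

Cima, Gasull and Ma\~nosas \cite{CiGaMa} raised this question and answered it positively for $k\in\{1,2,3,4,5,7,9,11\}$. The general case appears in Gasull's list of open problems \cite{Ga}. Earlier, Cs\"ornyei and Laczkovich \cite{CsLa} had treated the extensions of the Lyness recurrence in which all intermediate variables occur, together with their max-plus analogues. With complex coefficients there are more examples; Bedford and Kim \cite{BeKi-06,BeKi-14} studied the orders two and three through the degree growth of birational maps. To our knowledge, the question on \eqref{eq:lf} has remained open in the other orders. One difficulty is that the set of variables occurring in \eqref{eq:lf} is arbitrary.

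\subsection*{The Jacobian at a positive fixed point}
Our starting point comes from lattice path enumeration. A small step walk in an orthant has a group of birational transformations, generated by involutions $x_r\mapsto R_r/x_r$, where $R_r$ depends on the other variables \cite{BMMi}. Gohier, Humbert and Raschel \cite{GoHuRa} observed that the Jacobian at the common positive fixed point is a morphism from this group onto a Euclidean reflection group. They deduced criteria for the group to be infinite; see also \cite{EPHuRa}.

The same structure is present here. After a first reduction, $F^k$ is a product of $k$ such involutions, and its Jacobian at the equilibrium is a product of $k$ orthogonal reflections (Section~\ref{sec:reflections}). However, periodicity only requires this one product to have finite order. That can happen for recurrences which are not periodic (Example~\ref{ex:four}), so more information is needed.

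\subsection*{Two further obstructions}
We extend the fixed point method in two directions. First, we send half of the terms of a solution to infinity. The limiting map still has finite order, so it has a positive fixed point, and this forces some Fourier coefficients of the numerator to vanish. Secondly, we expand the solutions to third order at the equilibrium. Each vanishing Fourier coefficient then forces another one to vanish. An orthogonality relation shows that these conditions cannot all hold if the numerator involves three variables.

\subsection*{Main results}
Our first result settles the question above.

\begin{thm}\label{thm:lf}
For every $k\geq1$, a recurrence \eqref{eq:lf} is periodic if and only if it belongs to the list \eqref{eq:list}.
\end{thm}

We deduce it from a statement with no bound on the degree. It concerns the recurrences
\begin{equation}\label{eq:exchange}
 x_{n+k}\,x_n=P(x_{n+1},\ldots,x_{n+k-1}).
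\end{equation}
This is the form of the Somos recurrences, and of those attached to mutation-periodic quivers and to Laurent phenomenon seeds \cite{FoMa,AlCuHu}.

\begin{thm}\label{thm:poly}
Let $P$ be a real polynomial which is positive on $(0,\infty)^{k-1}$. The recurrence \eqref{eq:exchange} is periodic if and only if it belongs to one of the families {\rm(b)--(e)} of \eqref{eq:list}.
\end{thm}

\begin{cor}\label{cor:generic}
Consider a recurrence as in Theorem~\ref{thm:lf} or~\ref{thm:poly}, whose right-hand side $f$ depends on $x_n$. If it is not in the list \eqref{eq:list}, then the initial conditions of the eventually periodic solutions form a subset of $\cO$ of Lebesgue measure zero.
\end{cor}

Part~\ref{part:1} reduces both theorems to one normal form. Part~\ref{part:2} classifies the periodic recurrences in normal form; its central result is Theorem~\ref{thm:two}.

Several ingredients are borrowed. The reduction of \eqref{eq:lf} to an affine numerator, and the use of eigenvalues at the equilibrium and along the $2$-cycles, go back to \cite{CiGaMa}. Max-plus limits are used in \cite{CsLa}, and resonances are used as obstructions to periodicity in \cite{CiGaMa-13}. The fixed point lemma is in the spirit of Petrie and Randall \cite{PeRa}. The new step is Section~\ref{sec:obstructions}, which treats all orders and all supports at once.

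\part{The Jacobian at the equilibrium}\label{part:1}

Section~\ref{sec:prelim} collects two general consequences of periodicity. In Section~\ref{sec:normal} we apply them to obtain the normal form, and describe the associated reflections.

\section{Preliminary results}\label{sec:prelim}

The solutions of a periodic recurrence will be indexed by $\Z$. An \emph{equilibrium} is a number $\bar x>0$ such that the constant sequence $\bar x$ is a solution. Its \emph{characteristic polynomial} is
\begin{equation*}
 \chi(\la)=\la^k-\sum_{j=0}^{k-1}\frac{\partial f}{\partial x_j}(\bar x,\ldots,\bar x)\,\la^j.
\end{equation*}

\begin{lem}\label{lem:jac}
Assume that $F^p=\Id$. Along any positive solution, all complex solutions of the linearized recurrence are $p$-periodic. At an equilibrium, the roots of $\chi$ are simple and are $p$-th roots of unity.
\end{lem}

\begin{proof}
The first assertion is the identity $\Jac F^p=\Id$. At a fixed point, the Jacobian defines a morphism on the group generated by $F$. Hence $\Jac F$ has order dividing $p$. It is a companion matrix, so its minimal polynomial is $\chi$, and $\chi$ divides $\la^p-1$.
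\end{proof}

The next lemma is proved in Appendix~\ref{app}. Applied to $F$, it shows that every periodic recurrence has an equilibrium.

\begin{lem}\label{lem:fixed}
Let $\Phi:\cO\to\cO$ be a map whose coordinates are rational functions without poles in $\cO$. If $\Phi$ has finite order, then it has a fixed point.
\end{lem}

\section{Reduction to a normal form}\label{sec:normal}

\subsection{Linear-fractional recurrences}

\begin{prop}\label{prop:lf}
A periodic recurrence \eqref{eq:lf} is either $x_{n+k}=x_n$, or of the form \eqref{eq:exchange} with $P$ positive on $(0,\infty)^{k-1}$.
\end{prop}

\begin{proof}
Write $f=(A_0x_0+N)/(B_0x_0+M)$, where $N$ and $M$ are affine in $x_1,\ldots,x_{k-1}$, and fix positive values of these variables. Since $F$ is bijective, $x_0\mapsto f$ is a M\"obius bijection of $(0,\infty)$. It either exchanges $0$ and $\infty$, or fixes both. An affine function with non-negative coefficients that vanishes at a positive point vanishes identically. Therefore $f=N/(B_0x_0)$ or $f=A_0x_0/M$.

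The first case is of the form \eqref{eq:exchange}. In the second we may take $A_0=1$. At an equilibrium we have $M=1$ and
\begin{equation*}
 \chi(\la)=\la^k-1+\bar x\sum_{j=1}^{k-1}B_j\la^j.
\end{equation*}
Now $\chi(0)<0$, and $\chi$ has no root in $(0,1)$ by Lemma~\ref{lem:jac}. So $\chi(1)\leq0$. This forces $B_1=\cdots=B_{k-1}=0$, and then $M\equiv1$.
\end{proof}

\subsection{Polynomial numerators}
From now on, $P$ is as in Theorem~\ref{thm:poly}. At an equilibrium of \eqref{eq:exchange},
\begin{equation}\label{eq:chi}
 \chi(\la)=\la^k+1-\sum_{j=1}^{k-1}a_j\la^j,\qquad a_j=\frac1{\bar x}\frac{\partial P}{\partial x_j}(\bar x,\ldots,\bar x).
\end{equation}

\begin{lem}\label{lem:palin}
If \eqref{eq:exchange} is periodic, then at each equilibrium $a_j=a_{k-j}$ for $0<j<k$, and $\chi(1)>0$.
\end{lem}

\begin{proof}
The polynomial $\chi$ is real and monic, its roots lie on the unit circle, and $\chi(0)=1$. Hence $\la^k\chi(1/\la)=\chi(\la)$. Moreover $\chi$ is positive on $[0,1)$ and on $(1,\infty)$. A root at $1$ would thus be multiple, which Lemma~\ref{lem:jac} excludes.
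\end{proof}

\begin{prop}\label{prop:affine}
If \eqref{eq:exchange} is periodic, then $P$ has degree at most one.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of exponents of $P$, and let $|\alpha|$ denote the total degree of $\alpha\in\mathcal A$. Take real numbers $y_0,\ldots,y_{k-1}$ that are linearly independent over $\Q$, and define
\begin{equation}\label{eq:trop}
 y_{n+k}+y_n=\max_{\alpha\in\mathcal A}\langle\alpha,Y_n\rangle,\qquad Y_n=(y_{n+1},\ldots,y_{n+k-1}).
\end{equation}
By induction, any $k$ consecutive terms are linearly independent over $\Q$. Each maximum is thus attained at a single exponent. Consequently, the solution of \eqref{eq:exchange} with initial values $t^{y_0},\ldots,t^{y_{k-1}}$ satisfies $\log x_n/\log t\to y_n$ as $t\to\infty$. So the sequence $(y_n)$ is periodic. Let $\bar y$ be its mean. Averaging \eqref{eq:trop} gives
\begin{equation}\label{eq:mean}
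 2\bar y\geq|\alpha|\,\bar y\qquad(\alpha\in\mathcal A),
\end{equation}
with equality only if $\alpha$ attains the maximum for every $n$.

If some $\alpha\in\mathcal A$ has degree two, then $\alpha$ attains the maximum for a dense set of vectors $Y_0$, so $\mathcal A=\{\alpha\}$. If $\mathcal A$ contains $\alpha$ and $\beta$ with $|\alpha|<2<|\beta|$, then \eqref{eq:mean} gives $\bar y=0$. Both exponents would then attain the maximum, which is impossible.

Suppose now that $\deg P\geq2$. By the above, either $P$ is a monomial of degree two, or all its monomials have degree at least three. Put $g(x)=P(x,\ldots,x)/x^2$. The equilibria are the positive solutions of $g=1$; there is at least one, and \eqref{eq:chi} gives $\chi(1)=-\bar x\,g'(\bar x)$ at each of them. In the first case $g$ is constant. In the second case $g$ is a polynomial with $g(0)=0$, so $g'(\bar x)\geq0$ at the smallest equilibrium. Both cases contradict Lemma~\ref{lem:palin}.
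\end{proof}

An affine function which is positive on the open orthant has non-negative coefficients. After a scaling that sends an equilibrium to $1$, a periodic recurrence \eqref{eq:exchange} therefore takes the \emph{normal form}
\begin{equation}\label{eq:normal}
 x_{n+k}\,x_n=b+\sum_{j=1}^{k-1}a_jx_{n+j},\qquad b\geq0,\quad a_j=a_{k-j}\geq0,\quad b+\sum_{j=1}^{k-1}a_j=1.
\end{equation}
Its characteristic polynomial is \eqref{eq:chi}. We call $\cS=\{j:a_j>0\}$ its \emph{support}.

\subsection{The associated reflections}\label{sec:reflections}
Index the coordinates of $\cO$ by $\Z/k\Z$, and let $\varphi_r$ be the involution that replaces $x_r$ by $(b+\sum_ja_jx_{r+j})/x_r$. Then $F^k=\varphi_{k-1}\circ\cdots\circ\varphi_0$, and each $\varphi_r$ fixes $(1,\ldots,1)$. Let $C$ be the circulant matrix with first row $(2,-a_1,\ldots,-a_{k-1})$. It is symmetric, and it is positive definite by diagonal dominance. If $(e_r)$ is the canonical basis, the Jacobian of $\varphi_r$ at the fixed point is
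\begin{equation*}
 v\longmapsto v-(Cv)_r\,e_r,
\end{equation*}
which is an orthogonal reflection for the scalar product defined by $C$. Thus $C$ plays the role of the covariance matrix in \cite{GoHuRa}. In particular the equilibrium of \eqref{eq:normal} is linearly stable, whether or not the recurrence is periodic.

\part{Classification of the periodic normal forms}\label{part:2}

In Section~\ref{sec:obstructions} we show that the support of a periodic normal form has at most two elements. Section~\ref{sec:small} treats these small supports and completes the proofs. Section~\ref{sec:examples} gives three examples.

\section{The support has at most two elements}\label{sec:obstructions}

In this section, \eqref{eq:normal} is assumed periodic, with $F^p=\Id$. We set
\begin{equation*}
 m_j=j-\frac k2,\qquad \rho(\omega)=\sum_{j\in\cS}a_j\cos(m_j\omega),\qquad \Omega=\Bigl\{\frac{\pi}{k},\frac{3\pi}{k},\ldots,\frac{(2k-1)\pi}{k}\Bigr\}.
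\end{equation*}
The symmetry of the coefficients gives, for real $\omega$,
\begin{equation}\label{eq:rho}
 \sum_{j\in\cS}a_je^{\ii j\omega}=e^{\ii k\omega/2}\rho(\omega),\qquad e^{-\ii k\omega/2}\chi(e^{\ii\omega})=2\cos\frac{k\omega}2-\rho(\omega).
\end{equation}
For a periodic sequence $h$ and a root of unity $z$, we write $\widehat h(z)$ for the mean value of $h(n)z^{-n}$.

\begin{thm}\label{thm:two}
The support of a periodic recurrence \eqref{eq:normal} has at most two elements.
\end{thm}

The proof combines Propositions~\ref{prop:infinity} and~\ref{prop:cubic} below.

\subsection{Fixed points at infinity}

\begin{lem}\label{lem:degenerate}
Let $D\subset\Z$ be such that, for every $n$, exactly one of $n$ and $n+k$ lies in $D$, and $n+\cS$ meets $D$. Then there is a real sequence $\eta$, positive on $D$, such that
\begin{equation*}
 \eta_{n+k}=-\eta_n\quad\text{and}\quad\sum_{j\in\cS}a_j\eta_{n+j}=0\qquad(n\in\Z).
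\end{equation*}
\end{lem}

\begin{proof}
Note that $D$ is $2k$-periodic. For $\varepsilon>0$, put $x_n=\xi_n/\varepsilon$ if $n\in D$, and $x_n=\xi_n$ otherwise. Then \eqref{eq:normal} becomes
\begin{equation}\label{eq:eps}
 \xi_{n+k}\,\xi_n=L_n+\varepsilon\Bigl(b+\sum_{j:\,n+j\notin D}a_j\xi_{n+j}\Bigr),\qquad L_n=\sum_{j:\,n+j\in D}a_j\xi_{n+j}.
\end{equation}
Since $n+\cS$ meets $D$, the form $L_n$ is positive on positive sequences. So \eqref{eq:eps} makes sense for $\varepsilon=0$ too. For fixed positive initial values, each $\xi_n$ is positive and depends continuously on $\varepsilon\geq0$. We have $\xi_{n+2kp}=\xi_n$ for $\varepsilon>0$, and hence also for $\varepsilon=0$.

Take $\varepsilon=0$. The recurrence \eqref{eq:eps} has $2k$-periodic coefficients, so the map
\begin{equation*}
 \Phi:(\xi_0,\ldots,\xi_{k-1})\longmapsto(\xi_{2k},\ldots,\xi_{3k-1})
\end{equation*}
satisfies $\Phi^p=\Id$. It is rational without poles in $\cO$, and Lemma~\ref{lem:fixed} provides a fixed point. The corresponding solution is positive and $2k$-periodic, whence
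\begin{equation*}
 L_n=\xi_{n+k}\,\xi_n=\xi_{n+2k}\,\xi_{n+k}=L_{n+k}.
\end{equation*}
Define $\eta_n=\xi_n$ for $n\in D$, and $\eta_n=-\xi_{n+k}$ for $n\notin D$. Then $\eta_{n+k}=-\eta_n$ and $\sum_ja_j\eta_{n+j}=L_n-L_{n+k}=0$.
\end{proof}

\begin{prop}\label{prop:infinity}
Let $\omega\in\Omega$. If the numbers $\cos(m_j\omega)$, $j\in\cS$, include a positive one and a negative one, then $\rho(\omega)=0$.
\end{prop}

\begin{proof}
Choose $\phi$ such that $\cos(x\omega+\phi)\neq0$ for all $x\in\frac12\Z$. Put $c_n=\cos(n\omega+\phi)$ and $D=\{n:c_n>0\}$. We have $c_{n+k}=-c_n$, and
\begin{equation*}
 c_{n+j}+c_{n+k-j}=2\cos\bigl((n+\tfrac k2)\omega+\phi\bigr)\cos(m_j\omega).
\end{equation*}
For each $n$, the right-hand side is positive for some $j\in\cS$. Since $k-j\in\cS$ as well, $n+\cS$ meets $D$. Let $\eta$ be given by Lemma~\ref{lem:degenerate}. Then $\eta_nc_n>0$ for all $n$. As $\eta$ is real, this implies $\widehat\eta(e^{\ii\omega})\neq0$. Taking Fourier coefficients in $\sum_ja_j\eta_{n+j}=0$ gives $\sum_ja_je^{\ii j\omega}=0$, and we conclude by \eqref{eq:rho}.
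\end{proof}

\subsection{A cubic resonance}

\begin{lem}\label{lem:cubic}
Let $u$ and $\la$ be roots of $\chi$, possibly equal, such that $u^k+\la^k\neq0$ and $u^k+\la^{-k}\neq0$. Then $\chi(u\la)$ and $\chi(u/\la)$ are non-zero, and
\begin{multline}\label{eq:cubic}
 \frac{(u^k+1)(\la^k+\la^{-k})}{\chi(1)}+\frac{(\la^{-k}+u^k\la^k)(u^k+\la^k)}{\chi(u\la)}\\+\frac{(\la^{k}+u^k\la^{-k})(u^k+\la^{-k})}{\chi(u/\la)}=0.
\end{multline}
\end{lem}

\begin{proof}
The numbers $z_1=u$, $z_2=\la$ and $z_3=1/\la$ are roots of $\chi$. Consider the solution of \eqref{eq:normal} with initial values
\begin{equation*}
 x_n=1+t_1z_1^n+t_2z_2^n+t_3z_3^n\qquad(0\leq n<k).
\end{equation*}
Each $x_n$ is holomorphic in $(t_1,t_2,t_3)$ near $0$. Since $F^p=\Id$ is an identity of rational maps, all Taylor coefficients are $p$-periodic in $n$. The coefficient of $t_r$ is $z_r^n$. Let $h_{rs}$ be the coefficient of $t_rt_s$ for $r\neq s$, and let $h$ be that of $t_1t_2t_3$.

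Let $T$ be the shift of sequences, and put $Q(v,w)(n)=v(n)w(n+k)+w(n)v(n+k)$. Expanding \eqref{eq:normal} yields
\begin{align*}
 \chi(T)h_{rs}&=-Q(z_r^n,z_s^n),\\
 \chi(T)h&=-Q(z_1^n,h_{23})-Q(z_2^n,h_{13})-Q(z_3^n,h_{12}).
\end{align*}
For roots of unity $z$ and $\zeta$, the Fourier coefficient of $Q(z^n,w)$ at $z\zeta$ is $(z^k+\zeta^k)\widehat w(\zeta)$. The first equation thus gives
\begin{equation}\label{eq:second}
 \chi(z_rz_s)\,\widehat h_{rs}(z_rz_s)=-(z_r^k+z_s^k).
\end{equation}
In particular $\chi(u\la^{\pm1})\neq0$; recall also that $\chi(1)>0$. In the second equation, take the Fourier coefficient at $z_1z_2z_3=u$. The left-hand side contributes $\chi(u)\widehat h(u)=0$, so
\begin{equation*}
 (u^k+1)\,\widehat h_{23}(1)+(\la^k+u^k\la^{-k})\,\widehat h_{13}(u/\la)+(\la^{-k}+u^k\la^k)\,\widehat h_{12}(u\la)=0.
\end{equation*}
Substituting \eqref{eq:second} proves \eqref{eq:cubic}.
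\end{proof}

\begin{prop}\label{prop:cubic}
Let $e^{\ii\theta}$ be a root of $\chi$ with $e^{2\ii k\theta}\neq1$. If $\omega\in\Omega$ and $\rho(\omega)=0$, then
\begin{equation*}
 \sum_{j\in\cS}a_j\cos(m_j\theta)\cos(m_j\omega)=0.
\end{equation*}
\end{prop}

\begin{proof}
Put $u=e^{\ii\omega}$ and $\la=e^{\ii\theta}$. Then $u^k=-1$, and $\chi(u)=0$ by \eqref{eq:rho}. Lemma~\ref{lem:cubic} applies, and the first term of \eqref{eq:cubic} vanishes. Dividing by $(\la^{-k}-\la^k)(\la^k-1)\neq0$, we obtain
\begin{equation*}
 \chi(u\la)+\la^k\chi(u/\la)=0.
\end{equation*}
By \eqref{eq:chi} and the symmetry of the coefficients, the left-hand side equals
\begin{equation*}
 -\sum_{j\in\cS}a_ju^j(\la^j+\la^{k-j})=-2e^{\ii k(\theta+\omega)/2}\sum_{j\in\cS}a_j\cos(m_j\theta)\cos(m_j\omega).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Assume that $|\cS|\geq3$, and let $m=\max_{j\in\cS}|m_j|$, so that $m<k/2$. The function $2\cos(k\theta/2)-\rho(\theta)$ is positive at $\theta=0$ and negative at $\theta=\pi/k$. By \eqref{eq:rho}, $\chi$ has a root $e^{\ii\theta}$ with $0<\theta<\pi/k$, and Proposition~\ref{prop:cubic} applies to it. Define
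\begin{equation*}
 a'_j=a_j\bigl(\cos(m_j\theta)-\cos(m\theta)\bigr),\qquad\rho'(\omega)=\sum_{j\in\cS}a'_j\cos(m_j\omega).
\end{equation*}
For $j\in\cS$ we have $a'_j>0$ if $|m_j|<m$, and $a'_j=0$ if $|m_j|=m$. At most two indices are of the second kind, so some $a'_j$ is positive.

We claim that
\begin{equation}\label{eq:sign}
 \rho'(\omega)\cos(m\omega)\geq0\qquad(\omega\in\Omega).
\end{equation}
If the numbers $\cos(m_j\omega)$, $j\in\cS$, are all non-negative or all non-positive, this is clear, because $\cos(m\omega)$ is one of them. Otherwise $\rho(\omega)=0$ by Proposition~\ref{prop:infinity}, and then $\rho'(\omega)=0$ by Proposition~\ref{prop:cubic}. This proves the claim. Moreover, \eqref{eq:sign} is strict at $\omega=\pi/k$, where all the cosines are positive.

On the other hand, $\sum_{\omega\in\Omega}\cos(q\omega)=0$ for every integer $q$ with $0<|q|<k$. If $|m_j|<m$, both $m+m_j$ and $m-m_j$ are such integers, so $\sum_{\omega\in\Omega}\cos(m_j\omega)\cos(m\omega)=0$. Therefore
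\begin{equation*}
 \sum_{\omega\in\Omega}\rho'(\omega)\cos(m\omega)=0.
\end{equation*}
This contradicts \eqref{eq:sign} and its strictness at $\pi/k$.\qed

\section{Classification for small supports}\label{sec:small}

Let \eqref{eq:normal} be periodic. If $\cS$ is empty, we are in family (b). Otherwise, let $\ell$ be the greatest common divisor of $k$ and the elements of $\cS$. The recurrence consists of $\ell$ interlaced copies of a periodic normal form of order $k/\ell$. We may therefore assume that $\ell=1$. By Theorem~\ref{thm:two} and the symmetry of $\cS$, three cases remain. In each of them the non-zero coefficients $a_j$ have a common value $a$.

\subsection{One term}
Here $k=2$, $b=1-a$ and $\chi(\la)=\la^2-a\la+1$, with $0<a\leq1$. For a root $\la$ we have $\la+\la^{-1}=a$, hence
\begin{equation*}
 \la^2+\la^{-2}=a^2-2\neq0,\qquad\la^3+\la^{-3}=a^3-3a,\qquad\chi(\la^2)=\la^2(a-2)(a+1).
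\end{equation*}
Lemma~\ref{lem:cubic} with $u=\la$ reads
\begin{equation*}
 \frac{2a\la(a^2-2)}{2-a}+\frac{2\la(a^3-3a)}{(a-2)(a+1)}=0,
\end{equation*}
that is, $(a-1)(a^2+a-1)=0$. So $b=0$ or $b=a^2$. These are the families (c) and (d).

\subsection{Two terms, even order}
Here $\cS=\{i,j\}$ with $i+j=k$ and $i\neq j$. Both indices are odd because $\ell=1$. We have $\chi(\la)=\la^k+1-a(\la^i+\la^j)$ with $0<a\leq\frac12$.

The roots of $\chi$ are roots of unity, so $a$ is a real algebraic integer of a cyclotomic field, and all its conjugates are real. Replacing $a$ by a conjugate $\tilde a$ gives a real monic polynomial of even degree whose roots are again roots of unity. Its values $2\mp2\tilde a$ at $\pm1$ are thus non-negative, so $|\tilde a|\leq1$. The norm of $a$ is then a non-zero integer of absolute value at most $\frac12$. This case does not occur.

\subsection{Two terms, odd order}
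Write $\cS=\{i,j\}$ with $i$ even and $j=k-i$ odd. The sequence equal to $x$ at even indices and to $y$ at odd indices is a solution if $xy=b+a(x+y)$. With $\alpha=a/y$, $\beta=a/x$ and $\kappa=b/a^2$, this condition becomes
\begin{equation*}
 \alpha+\beta=1-\kappa s,\qquad s=\alpha\beta.
\end{equation*}
There is a positive solution for each $\alpha\in(0,1)$, namely $\beta=(1-\alpha)/(1+\kappa\alpha)$. So $s$ takes infinitely many values.

In the variables $\log x_n$, the linearized recurrence along such a $2$-cycle is
\begin{equation*}
 \delta_{n+k}+\delta_n=\begin{cases}\alpha\,\delta_{n+i}+\beta\,\delta_{n+j}&\text{if $n$ is even,}\\ \beta\,\delta_{n+i}+\alpha\,\delta_{n+j}&\text{if $n$ is odd.}\end{cases}
\end{equation*}
It has a non-zero solution with $\delta_{n+2}=\la^2\delta_n$ whenever $\la$ is a root of
\begin{align*}
 E_s(\la)&=(1-\alpha\la^i)(1-\beta\la^i)-(\la^k-\alpha\la^j)(\la^k-\beta\la^j)\\
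 &=1-\la^i+\la^{k+j}-\la^{2k}+s\bigl(\kappa\la^i-\kappa\la^{k+j}+\la^{2i}-\la^{2j}\bigr).
\end{align*}
By Lemma~\ref{lem:jac}, every such root satisfies $\la^{2p}=1$. As $E_s$ has leading term $-\la^{2k}$, only finitely many polynomials $E_s$ are possible. The coefficient of $s$ must therefore vanish identically. The exponent $2j$ differs from $2i$ and from $k+j$, so $2j=i$ and $\kappa=1$. Since $\ell=1$, we get $k=3$ and $b=a^2$. This is the family (e).

\subsection{Proof of the main results}
A direct iteration shows that the recurrences \eqref{eq:list} are periodic. Conversely, a periodic recurrence \eqref{eq:exchange} has a normal form \eqref{eq:normal}, and we have just seen that it belongs to one of the families (b)--(e). These families are stable under scaling. This proves Theorem~\ref{thm:poly}, and Theorem~\ref{thm:lf} follows by Proposition~\ref{prop:lf}.

For Corollary~\ref{cor:generic}, suppose that the set in question has positive measure. Then there are $p\geq1$ and $q\geq0$ such that $F^{p+q}=F^q$ on a set of positive measure, and hence everywhere. Since $\det\Jac F=\pm\partial f/\partial x_0$ is not identically zero, the image of $F^q$ contains an open set. On that set $F^p=\Id$. The recurrence is therefore periodic, and belongs to \eqref{eq:list}.\qed

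\section{Three examples}\label{sec:examples}

\begin{ex}
Take $k\geq4$ and $a_1=\cdots=a_{k-1}>0$, which includes the higher order Lyness recurrences of \cite{CsLa}. For $\omega=3\pi/k$, the number $\cos(m_j\omega)$ is positive for $j=\lfloor k/2\rfloor$ and negative for $j=1$. With $u=e^{\ii\omega}$ we have $\sum_{j=1}^{k-1}u^j=(1+u)/(1-u)\neq0$. So Proposition~\ref{prop:infinity} alone shows that the recurrence is not periodic.
\end{ex}

\begin{ex}\label{ex:four}
Let $c=2\cos(\pi/5)-\sqrt2$, and consider
\begin{equation*}
 x_{n+4}\,x_n=1-(2+\sqrt2)c+c\bigl(x_{n+1}+\sqrt2\,x_{n+2}+x_{n+3}\bigr).
\end{equation*}
All coefficients are positive, and $\chi(\la)=(\la^2+\sqrt2\la+1)(\la^2-2\cos(\pi/5)\la+1)$. The Jacobian at the equilibrium has order $40$. The conclusion of Proposition~\ref{prop:infinity} holds as well, since $\rho(3\pi/4)=\rho(5\pi/4)=0$. But for $\theta=\pi/5$ and $\omega=3\pi/4$, the sum in Proposition~\ref{prop:cubic} equals $\sqrt2\,c\,(1-\cos\theta)\neq0$. The recurrence is not periodic.
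\end{ex}

\begin{ex}
Positivity cannot be dropped from our theorems. The recurrence $x_{n+3}x_n=-1-x_{n+1}+x_{n+2}$ defines a birational map of order $8$ (see \cite{BeKi-14}), and it is not in the list \eqref{eq:list}. We make no claim about coefficients of arbitrary sign.
\end{ex}

\appendix
\section{Fixed points of rational maps of finite order}\label{app}

We prove Lemma~\ref{lem:fixed}. Assume that $\Phi^p=\Id$, and set
\begin{equation*}
 W=\sum_{r=0}^{p-1}w\circ\Phi^r,\qquad w(x_0,\ldots,x_{k-1})=\sum_{j=0}^{k-1}\Bigl(x_j+\frac1{x_j}\Bigr).
\end{equation*}
The function $W$ is rational, smooth on $\cO$ and invariant under $\Phi$. Its sublevel sets are compact, because $W\geq w$. A smooth semi-algebraic function has finitely many critical values \cite[Sec.~9.6]{BoCoRo}. Choose $c$ larger than all critical values of $W$. Then $K=\{W\leq c\}$ is a non-empty compact manifold with boundary. The flow of $-\nabla W/|\nabla W|^2$ on $\{W\geq c\}$ gives a deformation retraction of $\cO$ onto $K$, so $K$ is contractible. Since $\Phi(K)=K$, the Lefschetz fixed point theorem shows that $\Phi$ has a fixed point in $K$.\qed

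\end{document}
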